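\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathtools,enumitem,microtype}
\usepackage{hyperref}

\setlist[enumerate,1]{label=\textup{(\arabic*)}}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{example}[subsection]{Example}

\newcommand*{\defeq}{\mathrel{\vcentcolon=}}
\newcommand*{\idealin}{\mathrel{\triangleleft}}
\newcommand*{\Mult}{\mathcal M}
\newcommand*{\Hils}{\mathcal H}
\newcommand*{\Comp}{\mathbb K}
\newcommand*{\R}{\mathbb R}
\newcommand*{\T}{\mathbb T}
\newcommand*{\Cont}{\mathrm C}
\newcommand*{\Contb}{\mathrm{C_b}}
\newcommand*{\Contc}{\mathrm{C_c}}
\newcommand*{\Cst}{\mathrm C^*}
\newcommand*{\Id}{\mathrm{id}}
\newcommand*{\dd}{\,\mathrm d}
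\newcommand*{\cmp}[1]{\overline{#1}{}}
\newcommand*{\abs}[1]{\lvert#1\rvert}
\newcommand*{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Coarse invariance of Rieffel deformation]
{Coarse invariance of Rieffel deformation through projective representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of the theorem of Banerjee and Meyer that a
  noncommutative coarse space is coarsely equivalent to its Rieffel
  deformations for any action of a locally compact Abelian group by
  translations.  We conjugate by a projective representation of the dual
  group and apply a vector state.  The resulting map on the multipliers of
  the crossed product intertwines the dual action with the deformed one and
  is the identity at the boundary.  This computes the deformed corona
  algebra and gives the coarse equivalence in one step.  We need neither the
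  exactness and functoriality of Rieffel deformation nor estimates for
  averages over the dual action.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

Let \(f\) be a bounded continuous function on the plane whose variation on
balls of any fixed radius tends to zero at infinity.  Far from the origin,
\(f\) is almost constant on the scale set by Planck's constant.  So one
expects such functions to keep their classical product at infinity when the
plane is quantised.  Banerjee and Meyer~\cite{BM} turn this expectation into
a theorem in coarse geometry (see also~\cite{Banerjee}).  They describe the
large-scale structure of a \(\Cst\)-algebra~\(A\) by a unital
\(\Cst\)-algebra~\(\cmp A\) that contains~\(A\) as an essential ideal.
Hafid~\cite{Hafid} has since obtained such structures from quantum metrics.
Suppose that a locally compact Abelian group~\(G\) acts continuously
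on~\(A\) and trivially on the corona algebra~\(\cmp A/A\).  The main theorem
of~\cite{BM} says that any Rieffel deformation
\(A^\Psi\idealin\cmp A^\Psi\) has the same corona algebra and is coarsely
equivalent to \(A\idealin\cmp A\).  We are going to reprove this in full
generality (Theorem~\ref{the:main}).  No separability or countability
assumption is made on \(A\), \(\cmp A\) or~\(G\).

The proof in~\cite{BM} uses Kasprzak's form~\cite{Kasprzak} of Rieffel
deformation~\cite{Rieffel} and has two parts.  The first part constructs the
deformed coarse space and finds its corona algebra.  It rests on Kasprzak's
theorems that deformation is functorial, preserves injective morphisms, and
is exact.  The second part builds completely positive maps by averaging over
the deformed dual action, in the spirit of Kaschek, Neumaier and
Waldmann~\cite{KNW}.  It needs the convergence of these averages, norm
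estimates for them, the Cohen--Hewitt Factorisation Theorem, and a module of
square-integrable elements in the crossed product.

What would one do if the cocycle~\(\Psi\) were a coboundary?  Then a
function \(w\colon\hat G\to\T\) trivialises it.  This function is a unitary
multiplier of the crossed product, and \(x\mapsto w^*xw\) maps~\(\cmp A\)
onto~\(\cmp A^\Psi\) (see \cite[Lemma~3.4]{Kasprzak}).  This map does nothing
at the boundary, where functions on~\(\hat G\) are central.  Now every
cocycle is trivialised by an \emph{operator-valued} function~\(w\), namely,
by a projective representation.  So we may still conjugate by~\(w\), and
then remove the extra tensor factor with a state~\(\omega\):
\[
  T(x)=(\Id\otimes\omega)\bigl(w^*(x\otimes1)w\bigr).
\]
Three short computations show that~\(T\) respects the conditions that define
the deformed algebras and is the identity at the boundary.  This replaces
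both parts of the original proof.  In particular, the exactness of the
deformed extension is a consequence of the argument.

The formula for~\(T\) is not new.  Up to conventions, Bhowmick, Neshveyev
and Sangha \cite[Section~2]{BNS} use such slices to define deformations by
Borel cocycles, and Neshveyev and Tuset \cite[Section~3]{NT} study them for
quantum groups as quantisation maps.  The idea of absorbing a cocycle into a
projective representation is familiar from the stabilisation trick of Packer
and Raeburn~\cite{PR}.  From~\cite{BM} we take the observations that
\(\Cst(G)\) is central at the boundary and that the conjugate cocycle gives
the inverse equivalence.  Our contribution is to derive the whole theorem
from the properties of~\(T\) on a single multiplier algebra, which contains
all deformations of both \(A\) and~\(\cmp A\).  We check afterwards that the
averaging maps of~\cite{BM} are among our maps
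(Proposition~\ref{pro:average}).

From deformation theory, we use only Kasprzak's definition and the duality
theorem of Landstad on which it is based.  The remaining tools are textbook
facts on \(\Cst\)-algebras, crossed products and weak compactness.  Two
general continuity lemmas, which do not involve deformations, are proved in
the appendix.

\section{Coarse spaces and coarse maps}
\label{sec:coarse}

The definitions in this section are those of~\cite{BM}.

\begin{definition}
  A \emph{noncommutative coarse space} \(A\idealin\cmp A\) consists of a
  unital \(\Cst\)-algebra~\(\cmp A\) and an essential ideal~\(A\) in it.  Its
  \emph{corona algebra} is \(\partial A\defeq\cmp A/A\).  A continuous action
  of a group on~\(A\) is \emph{by translations} if its extension to the
  multiplier algebra~\(\Mult(A)\) preserves~\(\cmp A\) and induces the
  trivial action on~\(\partial A\).
\end{definition}

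The \emph{strict topology} on~\(\cmp A\) is given by the seminorms
\(x\mapsto\norm{xa}\) and \(x\mapsto\norm{ax}\) for \(a\in A\).

\begin{definition}
  A \emph{noncommutative coarse map} from \(A_1\idealin\cmp A_1\) to
  \(A_2\idealin\cmp A_2\) is a strictly continuous, unital, completely
  positive map \(\cmp A_1\to\cmp A_2\) that sends \(A_1\) into~\(A_2\) and
  induces a \(^*\)-homomorphism \(\partial A_1\to\partial A_2\).  Two such
  maps are \emph{close} if these \(^*\)-homomorphisms agree.  A \emph{coarse
  equivalence} is a noncommutative coarse map that is invertible up to
  closeness.
\end{definition}

\begin{example}
  \label{exa:plane}
  Let \(A=\Cont_0(\R^{2n})\), and let~\(\cmp A\) be the algebra of continuous
  functions on the Higson compactification or on the ball compactification
  of~\(\R^{2n}\).  In both cases, \(f(\cdot-g)-f\in A\) for
  \(f\in\cmp A\) and \(g\in\R^{2n}\).  So~\(\R^{2n}\) acts by translations.
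\end{example}

\section{Deformed coarse structures}
\label{sec:deform}

Let \(G\) be a locally compact Abelian group with dual group~\(\hat G\), both
written additively.  A \emph{cocycle} is a continuous function
\(\Psi\colon\hat G\times\hat G\to\T\) with
\(\Psi(0,\gamma)=\Psi(\gamma,0)=1\) and
\begin{equation}
  \label{eq:cocycle}
  \Psi(\eta,\gamma+\chi)\Psi(\gamma,\chi)
  =\Psi(\eta+\gamma,\chi)\Psi(\eta,\gamma).
\end{equation}
The cocycles form a group under pointwise multiplication.

We recall Kasprzak's construction.  Let~\(\alpha\) be a continuous action
of~\(G\) on a \(\Cst\)-algebra~\(D\).  The canonical unitaries
\(\lambda_g\in\Mult(D\rtimes G)\) give a nondegenerate \(^*\)-homomorphism
from \(\Cst(G)=\Cont_0(\hat G)\) to \(\Mult(D\rtimes G)\).  We use it to view
functions \(h\in\Contb(\hat G)\) as multipliers.  Thus~\(\lambda_g\) is the
function \(\gamma\mapsto\gamma(g)\).  The dual action~\(\hat\alpha\)
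fixes~\(D\) and satisfies \(\hat\alpha_\gamma(h)=h(\cdot+\gamma)\).  The
\emph{deformed dual action} is
\[
  \hat\alpha^\Psi_\gamma(x)\defeq
  \Psi_\gamma^*\,\hat\alpha_\gamma(x)\,\Psi_\gamma,
  \qquad\text{where }
  \Psi_\gamma\defeq\Psi(\cdot,\gamma)\in\Contb(\hat G).
\]
The \emph{Rieffel deformation}~\(D^\Psi\) is the set of
\(x\in\Mult(D\rtimes G)\) such that
\begin{enumerate}[label=\textup{(L\arabic*)}]
\item\label{L1} \(\hat\alpha^\Psi_\gamma(x)=x\) for all \(\gamma\in\hat G\);
\item\label{L2} \(g\mapsto\lambda_gx\lambda_g^*\) is norm continuous;
\item\label{L3} \(xh,hx\in D\rtimes G\) for all \(h\in\Cont_0(\hat G)\).
\end{enumerate}
Landstad's theorem says the following in this situation (see
\cite[Theorem~7.8.8]{Pedersen} and
\cite[Theorem~3.1 and Proposition~3.2]{Kasprzak}).  The set~\(D^\Psi\) is a
\(\Cst\)-algebra with the continuous \(G\)-action \(\Ad\lambda\), which we
again call~\(\alpha\), and
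\begin{equation}
  \label{eq:Landstad}
  D^1=D,\qquad D^\Psi\rtimes G=D\rtimes G.
\end{equation}
The second identification is induced by~\(\lambda\) and the inclusion
\(D^\Psi\subseteq\Mult(D\rtimes G)\).  In particular, this inclusion is
nondegenerate.

For the rest of Sections \ref{sec:deform} and~\ref{sec:equivalence}, let
\(A\idealin\cmp A\) be a noncommutative coarse space with a continuous
action~\(\alpha\) of~\(G\) on~\(A\) by translations.  The action on~\(\cmp A\)
is continuous by Lemma~\ref{lem:action}.  So we may form
\[
  B\defeq\cmp A\rtimes G,\qquad J\defeq A\rtimes G.
\]
Then~\(J\) is an ideal in~\(B\) with quotient
\(\partial A\rtimes G=\partial A\otimes\Cont_0(\hat G)\); see
\cite[Proposition~3.19]{Williams}.  Let
\[
  q\colon\Mult(B)\to\Mult\bigl(\partial A\otimes\Cont_0(\hat G)\bigr)
\]
extend the quotient map.  It restricts to the quotient map
\(\cmp A\to\partial A\), and it maps \(\Contb(\hat G)\) into the centre.

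A faithful, nondegenerate representation of~\(A\) extends faithfully
to~\(\cmp A\).  The associated regular representation of~\(B\) is
nondegenerate on~\(J\), and it is faithful because~\(G\) is amenable
\cite[Theorem~7.13]{Williams}.  So~\(J\) is essential in~\(B\), and
\(\Mult(B)\subseteq\Mult(J)\).  This inclusion respects~\(\lambda\) and all
the actions~\(\hat\alpha^\Psi\).

\begin{lemma}
  \label{lem:space}
  For any cocycle~\(\Psi\),
  \[
    \cmp A^\Psi=\{x\in\Mult(B)\mid
    x\text{ satisfies \ref{L1} and \ref{L2}}\},\qquad
    A^\Psi=\cmp A^\Psi\cap\ker q.
  \]
  The pair \(A^\Psi\idealin\cmp A^\Psi\) is a noncommutative coarse space on
  which~\(G\) acts by translations.
\end{lemma}

\begin{proof}
  Since~\(\cmp A\) is unital, \(\Cont_0(\hat G)\) lies in~\(B\) and contains
  an approximate unit for~\(B\).  So \ref{L3} is automatic for \(D=\cmp A\).
  For \(D=A\), it says that \(xB+Bx\subseteq J\), that is, \(x\in\Mult(B)\)
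  and \(q(x)=0\).  This proves the two formulas.  They show that~\(A^\Psi\)
  is an ideal in the unital algebra~\(\cmp A^\Psi\).  It is essential
  because \(xA^\Psi=0\) implies \(xJ=0\) by~\eqref{eq:Landstad}.  Finally,
  \(q(\lambda_gx\lambda_g^*-x)=0\) because \(q(\lambda_g)\) is central.
\end{proof}

\section{Coarse equivalences from projective representations}
\label{sec:equivalence}

Fix a cocycle~\(\Psi\).  Define unitaries~\(w_\eta\) on \(L^2(\hat G)\) by
\[
  (w_\eta\xi)(\chi)\defeq\Psi(\eta,\chi)\,\xi(\eta+\chi)
  \qquad\text{for }\eta,\chi\in\hat G.
\]
The cocycle identity~\eqref{eq:cocycle} says that
\begin{equation}
  \label{eq:projective}
  w_{\eta+\gamma}=\overline{\Psi(\eta,\gamma)}\,w_\gamma w_\eta.
\end{equation}
The function \(\eta\mapsto w_\eta\) is strongly continuous.  So it is a
unitary multiplier~\(w\) of \(\Cont_0(\hat G)\otimes\Comp\), where
\(\Comp\defeq\Comp(L^2\hat G)\).  Hence it is also a unitary multiplier of
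\(B\otimes\Comp\) and of \(J\otimes\Comp\).

Let~\(\omega\) be the vector state of a unit vector \(\xi\in L^2(\hat G)\).
For any \(\Cst\)-algebra~\(D\), the slice map
\(\Id\otimes\omega\colon\Mult(D\otimes\Comp)\to\Mult(D)\) is the compression
by the isometry \(d\mapsto d\otimes\xi\) of Hilbert \(D\)-modules.  It is a
unital, completely positive \(\Mult(D)\)-bimodule map, strictly continuous on
bounded sets, and natural for nondegenerate \(^*\)-homomorphisms.  We define
a unital, completely positive map
\[
  T=T_\Psi\colon\Mult(B)\to\Mult(B),\qquad
  T(x)\defeq(\Id\otimes\omega)\bigl(w^*(x\otimes1)w\bigr).
\]
The same formula extends~\(T\) to a map \(\Mult(J)\to\Mult(J)\), which is
strictly continuous on bounded sets.

\begin{lemma}
  \label{lem:T}
  The map~\(T\) has the following properties:
  \begin{enumerate}
  \item\label{T1} \(T(h_1xh_2)=h_1T(x)h_2\) for \(h_1,h_2\in\Contb(\hat G)\);
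    so \(T\) commutes with \(\Ad\lambda_g\);
  \item\label{T2}
    \(\hat\alpha^{\Phi\Psi}_\gamma\circ T=T\circ\hat\alpha^\Phi_\gamma\) for
    all cocycles~\(\Phi\) and all \(\gamma\in\hat G\);
  \item\label{T3} \(q\circ T=q\).
  \end{enumerate}
\end{lemma}

\begin{proof}
  The function~\(w\) commutes with scalar-valued functions on~\(\hat G\).
  This gives~\ref{T1}.

  Equation~\eqref{eq:projective} reads
  \((\hat\alpha_\gamma\otimes\Id)(w)=(\Psi_\gamma^*\otimes w_\gamma)w\).  The
  unitary \(1\otimes w_\gamma\) commutes with \(\Mult(B)\otimes1\) and
  therefore cancels:
  \[
    \hat\alpha_\gamma(T(x))
    =(\Id\otimes\omega)\bigl(
      w^*(\Psi_\gamma\hat\alpha_\gamma(x)\Psi_\gamma^*\otimes1)w\bigr)
    =\Psi_\gamma\,T(\hat\alpha_\gamma(x))\,\Psi_\gamma^*.
  \]
  Conjugating by \((\Phi_\gamma\Psi_\gamma)^*\) and using~\ref{T1}
  gives~\ref{T2}.

  Since \(q(\Cont_0(\hat G))\) is central, \((q\otimes\Id)(w)\) commutes with
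  \(q(x)\otimes1\).  Thus
  \(q(T(x))=(\Id\otimes\omega)(q(x)\otimes1)=q(x)\), which is~\ref{T3}.
\end{proof}

\begin{theorem}[Banerjee--Meyer]
  \label{the:main}
  Let \(A\idealin\cmp A\) be a noncommutative coarse space, and let a locally
  compact Abelian group~\(G\) act on~\(A\) continuously and by translations.
  Let \(\Phi\) and~\(\Psi\) be cocycles on~\(\hat G\).
  \begin{enumerate}
  \item\label{main1} The action on~\(\cmp A\) is continuous, and
    \(A^\Psi\idealin\cmp A^\Psi\) is a noncommutative coarse space on
    which~\(G\) acts by translations.  The map~\(q\) identifies its corona
    algebra with~\(\partial A\).
  \item\label{main2} For any choice of~\(\omega\), the map~\(T_\Psi\)
    restricts to a \(G\)-equivariant coarse equivalence from
    \(A^\Phi\idealin\cmp A^\Phi\) to
    \(A^{\Phi\Psi}\idealin\cmp A^{\Phi\Psi}\) that induces the identity map
    on~\(\partial A\).  Its inverse up to closeness is~\(T_{\overline\Psi}\).
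  \end{enumerate}
  In particular, \(A\idealin\cmp A\) and \(A^\Psi\idealin\cmp A^\Psi\) are
  coarsely equivalent.
\end{theorem}

\begin{proof}
  By Lemma~\ref{lem:T}, the map \(T=T_\Psi\) turns \ref{L1} for~\(\Phi\) into
  \ref{L1} for~\(\Phi\Psi\), preserves~\ref{L2}, and does not change images
  under~\(q\).  So Lemma~\ref{lem:space} gives
  \[
    T(\cmp A^\Phi)\subseteq\cmp A^{\Phi\Psi},\qquad
    T(A^\Phi)\subseteq A^{\Phi\Psi},\qquad
    q(\cmp A^\Phi)\subseteq q(\cmp A^{\Phi\Psi}).
  \]
  The cocycles form a group.  Hence the last inclusion shows that
  \(q(\cmp A^\Phi)\) is independent of~\(\Phi\).  So it equals
  \(q(\cmp A)=\partial A\).  With Lemmas \ref{lem:action}
  and~\ref{lem:space}, this proves~\ref{main1}.  And~\(T\) induces the
  identity on~\(\partial A\) because \(q\circ T=q\).

  It remains to check continuity for the strict topologies defined by
  \(A^\Phi\) and~\(A^{\Phi\Psi}\).  Let~\(\sigma\) be a state
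  on~\(A^{\Phi\Psi}\) and let \(m\le1\) be the norm of \(\sigma\circ T\)
  on~\(A^\Phi\).  By Lemma~\ref{lem:strict}, it suffices to show \(m=1\).  An
  approximate unit~\((e_i)\) of~\(A^\Phi\) converges strictly to~\(1\)
  in~\(\Mult(J)\) by~\eqref{eq:Landstad}.  Hence so does~\((T(e_i))\).  Let
  \(k\in\Contc(G)\) with \(\norm{k}_2=1\).  Consider the regular
  representation of \(J=A^{\Phi\Psi}\rtimes G\) induced by the GNS
  representation of~\(\sigma\), and in it the tensor product of~\(k\) with
  the cyclic vector.  Its vector state gives
  \[
    1=\lim_i\int_G\abs{k(g)}^2\,\sigma\bigl(\alpha_{-g}(T(e_i))\bigr)\dd g
     =\lim_i\int_G\abs{k(g)}^2\,\sigma\bigl(T(\alpha_{-g}(e_i))\bigr)\dd g
     \le m.
  \]

  Thus~\(T_\Psi\) is a noncommutative coarse map.  The same holds
  for~\(T_{\overline\Psi}\), which maps \(\cmp A^{\Phi\Psi}\) back
  to~\(\cmp A^\Phi\).  Both composites induce the identity on~\(\partial A\),
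  so they are close to the identity maps.
\end{proof}

Since all these maps induce the identity on~\(\partial A\), the closeness
class of~\(T_\Psi\) does not depend on~\(\omega\), and
\(T_{\Psi_2}\circ T_{\Psi_1}\) is close to~\(T_{\Psi_1\Psi_2}\).

\begin{example}
  In Example~\ref{exa:plane}, let
  \(\Psi(\eta,\gamma)=\exp(\mathrm i\theta(\eta,\gamma))\) for a symplectic
  form~\(\theta\).  Then~\(A^\Psi\) is the Moyal plane.  For either
  compactification, Theorem~\ref{the:main} makes it coarsely equivalent to
  the classical space~\(\R^{2n}\).
\end{example}

\subsection{Comparison with the averaging maps}

The coarse equivalences in~\cite{BM} depend on a function
\(f\in\Cont_0(\hat G)\cap L^2(\hat G)\) with \(\norm{f}_2=1\).  We now
identify them with special cases of~\(T_\Psi\).  So Theorem~\ref{the:main}
contains Theorems 3.2, 5.5 and~5.7 and Proposition~5.6 of~\cite{BM}, in the
numbering of the 2016 preprint.

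\begin{proposition}
  \label{pro:average}
  Let~\(\omega\) be the vector state of~\(\overline f\) and let
  \(a\in\cmp A\).  Then
  \[
    T_\Psi(a)=\int_{\hat G}\hat\alpha^\Psi_\gamma(faf^*)\dd\gamma,
  \]
  where the integral is the strict limit in~\(\Mult(B)\) of the integrals
  over compact subsets.
\end{proposition}

\begin{proof}
  After Fourier transform, a faithful regular representation of~\(B\) acts on
  a space \(L^2(\hat G,\Hils)\), with \(\Contb(\hat G)\) acting by pointwise
  multiplication.  For \(\zeta\in\Contc(\hat G,\Hils)\), the vector
  \(w(\zeta\otimes\overline f)\) is the function
  \[
    (\eta,\gamma)\mapsto
    \Psi(\eta,\gamma)\overline{f(\eta+\gamma)}\zeta(\eta)
    =\bigl(\Psi_\gamma\hat\alpha_\gamma(f^*)\zeta\bigr)(\eta).
  \]
  Since \(\hat\alpha_\gamma(a)=a\), Fubini's Theorem gives
  \(\langle\zeta,T_\Psi(a)\zeta\rangle
  =\int\langle\zeta,\hat\alpha^\Psi_\gamma(faf^*)\zeta\rangle\dd\gamma\).  We
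  may assume \(0\le a\le1\).  For compact \(K\subseteq\hat G\), it follows
  that
  \[
    0\le T_\Psi(a)-\int_K\hat\alpha^\Psi_\gamma(faf^*)\dd\gamma
    \le1-\int_K\abs{f(\cdot+\gamma)}^2\dd\gamma.
  \]
  As~\(K\) grows, the function on the right tends to~\(0\) locally uniformly
  on~\(\hat G\), hence strictly in~\(\Mult(B)\).  Then so does the middle
  term.
\end{proof}

\appendix

\section{Automatic continuity}

The first lemma is a special case of a theorem of Brown~\cite{Brown}.  In
this case, the classical argument that weakly continuous group
representations are strongly continuous is enough (compare~\cite{dLG}).

\begin{lemma}
  \label{lem:action}
  Let \(A\idealin\cmp A\) be a noncommutative coarse space.  A continuous
  action of~\(G\) on~\(A\) by translations is continuous on~\(\cmp A\).
\end{lemma}

\begin{proof}
  Let \(x\in\cmp A\).  The bounded map \(g\mapsto\alpha_g(x)-x\) has values
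  in~\(A\).  It is strictly continuous because
  \(\alpha_g(x)a=\alpha_g(x\alpha_{-g}(a))\) for \(a\in A\), and similarly on
  the other side.  So its composite with any state on~\(A\) is continuous.
  Hence \(g\mapsto\alpha_g(x)\in\cmp A\) is weakly continuous.

  In a Banach space, the closed convex hull of a weakly compact set is weakly
  compact \cite[Theorem~V.6.4]{DS}.  So the weak integral
  \(x_k\defeq\int_G k(g)\alpha_g(x)\dd g\) exists in~\(\cmp A\) for any
  probability density \(k\in\Contc(G)\).  Its orbit map is norm continuous
  because
  \(\norm{\alpha_g(x_k)-x_k}\le\norm{k(\cdot-g)-k}_1\norm{x}\).  And
  \(x_k\to x\) weakly as \(\supp k\) shrinks to~\(0\).  The elements with
  norm continuous orbit map form a closed subspace, which is weakly closed by
  the Hahn--Banach Theorem.  So it contains~\(x\).
\end{proof}

The second lemma is a variant of \cite[Corollary~5.7]{Lance}, which gives
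strict continuity on bounded sets.  Banerjee and Meyer point out that the
restriction to bounded sets may be removed by Cohen--Hewitt factorisation.  We
give a direct estimate.

\begin{lemma}
  \label{lem:strict}
  Let \(A_j\idealin\cmp A_j\) for \(j=1,2\) be noncommutative coarse spaces.
  Let \(T\colon\cmp A_1\to\cmp A_2\) be unital and completely positive with
  \(T(A_1)\subseteq A_2\).  If \(\sigma\circ T|_{A_1}\) is a state for every
  state~\(\sigma\) on~\(A_2\), then~\(T\) is strictly continuous.
\end{lemma}

\begin{proof}
  Let \(c\in A_2\) with \(\norm c\le1\).  Since~\(T\) preserves adjoints, it
  suffices to find \(a\in A_1\) with \(\norm{T(x)c}\le2\norm{xa}\) for all
  \(x\in\cmp A_1\).

  Let~\((e_i)\) be an increasing approximate unit for~\(A_1\).  If~\(\sigma\)
  is a positive functional on~\(A_2\), then so is
  \(y\mapsto\sigma(c^*yc)\), with norm \(\sigma(c^*c)\).  So the hypothesis
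  shows that \(\sigma(c^*T(1-e_i)c)\) decreases to~\(0\).  By Dini's Theorem,
  the convergence is uniform on the weak\(^*\)-compact set of positive
  functionals of norm at most~\(1\).  Thus there are
  \(0=u_0\le u_1\le\dotsb\le1\) in~\(A_1\) with
  \(\norm{c^*T(1-u_n)c}\le16^{-n}\).  If \(y,d\in\cmp A_1\) satisfy \(d\ge0\)
  and \(d^2\le1-u_n\), then the Schwarz inequality for~\(T\) gives
  \begin{equation}
    \label{eq:Schwarz}
    \norm{T(yd)c}\le\norm{c^*T(dy^*yd)c}^{1/2}\le4^{-n}\norm y.
  \end{equation}
  Put \(d_n\defeq(u_{n+1}-u_n)^{1/2}\) and
  \(a\defeq\bigl(\sum_{n\ge0}4^{-n}d_n^2\bigr)^{1/2}\in A_1\).  Then
  \(d_n^2\le4^na^2\), so \(\norm{xd_n}\le2^n\norm{xa}\).  Apply
  \eqref{eq:Schwarz} to each term in
  \(x=\sum_{n<N}(xd_n)d_n+x(1-u_N)\).  This yields
  \[
    \norm{T(x)c}\le\sum_{n<N}2^{-n}\norm{xa}+4^{-N}\norm x.
  \]
  Now let \(N\to\infty\).
\end{proof}

\end{document}
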